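# An integral test for the persistence of critical cluster cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchner proved that a critical cluster cascade with finite offspring variance persists if and only if an infinite random tree is locally finite. We give a deterministic integral test that is necessary and sufficient, with no moment or independence assumptions. The test gives exact dimension and moment thresholds. We also prove Kirchner's conjecture on pathwise cluster invariance. We classify critical Hawkes processes of bounded mean rate, which disproves an earlier conjecture on their existence. Finally, we decide when the range of the infinite tree-indexed random walk grows linearly, for all critical offspring laws and all step laws.

## 1. Introduction

### 1.1 The model

Let $\chi=\sum_{i=1}^N\delta_{X_i}$ be a finite point process on $\mathbb R^d$ with
$$\mathbb EN=1,\qquad \mathbb P(N\ge2)>0 .$$
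Nothing else is assumed unless stated. The excluded case $N\equiv1$ is settled in [K22, §6.3].

Put $\rho=\mathbb E\chi$. Let $\hat\rho$ be its characteristic function and $(S_n)$ the random walk with step law $\rho$. Let $U=\sum_{n\ge0}\rho^{*n}$, with reflection $U^-$. We write $B_x$ for the open unit ball around $x$ and $\theta_x$ for translation by $x$.

Consider the branching random walk started from one particle at $0$, in which the children of each particle are displaced according to an independent copy of $\chi$. Let $Z_n$ be the counting measure of generations $0,\dots,n$. Fix $c>0$. The *critical cluster cascade* $\xi_n$ is the Poisson cluster process with centre intensity $c/(n+1)$ and clusters distributed as $Z_n$. It *persists* if its weak limit is not the empty process.

The *infinite Palm tree* $\eta$ is the limit of $Z_n$ seen from a typical point. Its construction is recalled in Section 3.

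### 1.2 Previous results

**Cascades.** Kirchner [K22] treats simple, diffuse clusters with $\operatorname{Var}N<\infty$. His main theorem says that persistence, preservation of the intensity, and a.s. local finiteness of $\eta$ are equivalent. His checkable conditions leave a gap: local finiteness of $U*U^-$ is sufficient, and transience of $(S_n)$ is necessary. He leaves open better necessary conditions, including extinction in dimensions 3 and 4. He also conjectures that the limit solves $\xi=\int\chi^x\,\xi(dx)$ pathwise for a suitable cluster field $(\chi^x)$.

**Tree-indexed walks.** For i.i.d. steps on $\mathbb Z^d$, Le Gall and Lin [LL] give a sufficient condition for transience of the infinite tree-indexed walk. For centred steps with enough moments, the threshold is $d\ge5$ when $\operatorname{Var}N<\infty$ (see also [BC]). For offspring laws attracted to an $\alpha$-stable law, they prove transience when $d>2\alpha/(\alpha-1)$. Aurillard [Au] proves recurrence when $d<2\alpha/(\alpha-1)$, under higher moment assumptions on the steps. He has partial results in the critical dimension and for $\alpha=1$.

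**Hawkes processes.** Brémaud and Massoulié [BM] construct stationary Hawkes processes without immigrants for certain kernels with tail index below $1/2$. They rule out kernels with finite mean. Kirchner [K17, Conjecture 1] conjectured that such a process exists exactly when the symmetrised walk is transient, and that it is then unique.

**Stability.** The classical stability problem concerns a single generation rather than the sum of generations. For it, the known results include Kallenberg's backward tree criterion [Ka], the finite variance theory in [MKM, Ch. 12], and the exact threshold for stable motion with stable branching [GW].

### 1.3 Results

Let $\Phi(t)=e^{-t}-1+t$, with $\Phi(\infty)=\infty$. This function is comparable to $\min(t,t^2)$. The test is
$$\mathbb E\int_{\mathbb R^d}\Phi\big((\chi*U)(B_x)\big)\,dx<\infty .\tag{T}$$

**Theorem 1.** *The cascade $\xi_n$ converges in distribution to a stationary point process $\xi_\infty$.*

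1. *If (T) holds, then $\xi_\infty$ has intensity $c$, the cascade is locally uniformly integrable, and $\eta$ is a.s. locally finite.*
2. *If (T) fails, then $\xi_\infty=0$ a.s., and a.s. $\eta$ gives infinite mass to every neighbourhood of $0$.*

Put $\psi(s)=\mathbb E(1-s)^N-1+s$ for $s\in[0,1]$. The hypothesis $\mathbb E[\chi\mid N]=N\rho$ below holds, for example, for i.i.d. displacements independent of $N$.

**Theorem 2 (explicit forms).**

**(a)** *Condition (T) implies*
$$\int_{|z|<\varepsilon}\frac{dz}{|1-\hat\rho(z)|^2}<\infty\quad\text{for some }\varepsilon>0,\tag{F}$$
*and (F) is equivalent to local finiteness of $U*U^-$. If $\mathbb EN^2<\infty$, then (T) and (F) are equivalent.*

**(b)** *If $\mathbb E[\chi\mid N]=N\rho$, then (T) holds if and only if $(S_n)$ is transient and $\int\psi(1\wedge U(B_x))\,dx<\infty$.*

**(c)** *Suppose that $\rho$ has a finite second moment and that its support spans $\mathbb R^d$. Put $\beta=d/2$ if $\rho$ is centred and $\beta=(d+1)/2$ otherwise. Then, whatever the dependence inside the cluster,*
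$$\text{(T)}\iff \beta>2\ \text{ and }\ \mathbb EN^{\beta/(\beta-1)}<\infty .\tag{1}$$

**(d)** *If $\mathbb E[\chi\mid N]=N\rho$ and $|1-\hat\rho(z)|\asymp|z|^\alpha$ near $0$, then (1) holds with $\beta=d/\alpha$.*

Under the assumptions of (c), a centred cascade therefore persists exactly when $d\ge5$ and $\mathbb EN^{d/(d-2)}<\infty$. A cascade with drift persists exactly when $d\ge4$ and $\mathbb EN^{(d+1)/(d-1)}<\infty$.

For the pathwise conjecture, define a *closed population* to be a simple point process $\xi$ of finite positive intensity whose points $x$ carry finite point measures $\chi^x$, their children. We require joint stationarity and:

- (i) $\xi=\int\chi^x\,\xi(dx)$ a.s.;
- (ii) under the Palm distribution, the descendants of the point at $0$ form the branching random walk generated by $\chi$.

**Theorem 3.** *Let $\chi$ be simple and $\rho$ diffuse. A closed population exists if and only if (T) holds. In that case there is one with $\xi\overset d=\xi_\infty$. Its marks extend to a cluster field, that is, an independent family $(\chi^x)_{x\in\mathbb R^d}$ with $\chi^x\overset d=\theta_x\chi$.*

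Next, let $f$ be a probability density on $(0,\infty)$, and let $\kappa\ge0$ have law $\pi$ and mean 1. A *critical Hawkes process* is a simple point process $\zeta$ on $\mathbb R$, with marks $\kappa_s$, whose compensator in the marked history $(\mathcal F_t)$ is
$$\lambda(t)\,dt\,\pi(d\kappa),\qquad \lambda(t)=\sum_{s\in\zeta,\ s<t}\kappa_sf(t-s).$$
The unmarked case is $\kappa\equiv1$. The process has *bounded mean rate* if $\mathbb E\zeta$ is at most a multiple of Lebesgue measure. The associated cluster $\chi$ is Poisson with intensity $\kappa f$ given $\kappa$. Let $\Pi_c$ be the law of its cascade limit, and $\Pi_0$ the law of the empty process.

**Theorem 4.** *A nonzero critical Hawkes process of bounded mean rate exists if and only if*
$$\int_{\mathbb R}\mathbb E\,\Phi\big(\kappa\,U(B_x)\big)\,dx<\infty .\tag{2}$$
*If $\mathbb E\kappa^2<\infty$, this is equivalent to (F). Under (2), the laws of solutions $\zeta$ of bounded mean rate are exactly the mixtures $\int\Pi_c\,Q(dc)$ with $\int c\,Q(dc)<\infty$. All of them are stationary, and $\Pi_c$ is the only ergodic one with intensity $c$.*

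Take $\kappa\equiv1$ and let $f$ be a one-sided stable density of index $\alpha\in[1/2,1)$. The symmetrised walk is transient, but (F) fails. So the existence part of [K17, Conjecture 1] is false. Uniqueness holds among ergodic solutions whenever they exist.

Section 7 contains the applications to tree-indexed walks and to stability.

The main new step is the necessity of (T), in Proposition 6. There we use a nonlinear renewal equation to bound the Green function by a hitting probability plus an average of its own translates of total weight less than one. Convexity then absorbs the second term.

## 2. The nonlinear renewal equation

The function $\Phi$ is increasing and convex, and $\Phi(t)/t^2$ is decreasing. Hence, for $a\ge1$,
$$e^{-1}(t\wedge t^2)\le\Phi(t)\le t\wedge t^2,\qquad \Phi(at)\le a^2\Phi(t),\qquad \Phi(s+t)\le2\Phi(s)+2\Phi(t).\tag{3}$$

For Borel $v\ge0$, define
$$Pv(x)=\mathbb E\sum_{i}v(x+X_i),\qquad Gv=\sum_{n\ge0}P^nv,\qquad I(v)=\int\mathbb E\,\Phi\Big(\sum_i v(x+X_i)\Big)dx .$$
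Then (T) says that $I(G1_{B_0})<\infty$.

The operator $P$ preserves integrals and commutes with convolutions. The functional $I$ is increasing, convex and translation invariant. For any probability density $w$, Jensen's inequality and (3) give
$$I(w*v)\le I(v),\qquad \int\Phi(Pv)\le I(v)\le\int\mathbb E\,\Phi(Nv)\le\int v .\tag{4}$$

For $s\in[0,1]^n$, put $\Delta(s)=\sum s_i-1+\prod(1-s_i)$. This is nondecreasing in each variable. So $\Delta\ge0$, and $\Delta(s)\ge s_1s_2$ if $n\ge2$. Moreover,
$$0\le\Phi\Big(\sum s_i\Big)-\Delta(s)=\prod e^{-s_i}-\prod(1-s_i)\le\tfrac12\sum s_i^2 .\tag{5}$$

For $0\le v\le1$, define
$$Tv(x)=1-\mathbb E\prod_i\big(1-v(x+X_i)\big),\qquad Dv=Pv-Tv,\qquad J(v)=\int Dv .$$
The operator $T$ is monotone. So is $D$, because $Dv(x)=\mathbb E\Delta\big((v(x+X_i))_i\big)$. By (5),
$$0\le J(v)\le I(v)\le J(v)+\tfrac12\|v\|_2^2 .\tag{6}$$

Let $\mathcal H$ be the set of Borel functions $h:\mathbb R^d\to[0,1]$ with bounded support and $\int h>0$. Write $X_{\mathbf i}$ for the position of a vertex $\mathbf i$ and $|\mathbf i|$ for its generation. For $h\in\mathcal H$, put
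$$u_n(x)=1-\mathbb E\prod_{|\mathbf i|\le n}\big(1-h(x+X_{\mathbf i})\big),\qquad u_{-1}=0 .$$
Then $u_n\le\sum_{j\le n}P^jh$ is integrable, and $u_n$ increases to a function $u\le1\wedge Gh$. The branching property gives $u_n=h+(1-h)Tu_{n-1}$. Integrating,
$$0\le\int u_n-\int u_{n-1}=\int h(1-Tu_{n-1})-J(u_{n-1}).$$
In particular $J(u)\le\int h$, by monotone convergence.

Put $\nu=h(1-Tu)$ and $k=Du$. These functions are nonnegative, bounded and integrable. Letting $n\to\infty$ gives
$$u-Pu=\nu-k,\qquad \Lambda(h):=\lim_{n\to\infty}\frac1{n+1}\int u_n=\int\nu-\int k .\tag{7}$$
The functional $\Lambda$ is nonnegative and increasing in $h$.

**Lemma 5.** *For every $h\in\mathcal H$, we have $I(u)<\infty$.*

*Proof.* Since $u_n\le h+Pu_n$ and $u_n\in L^2$,
$$\int\mathbb E\sum_i\big(u_n(x+X_i)-u_n(x)\big)^2dx=2\int u_n(u_n-Pu_n)\le2\int h .$$
For $r,s_1,s_2\ge0$, comparing $r$ with $s_1\wedge s_2$ shows that
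$$r^2\le2s_1s_2+2(r-s_1)^2+2(r-s_2)^2 .$$
Apply this on $\{N\ge2\}$ with $r=u_n(x)$ and $s_i=u_n(x+X_i)$, and use $s_1s_2\le\Delta(s)$. Taking expectations and integrating,
$$\mathbb P(N\ge2)\,\|u_n\|_2^2\le2J(u_n)+4\int h\le6\int h .$$
Thus $u\in L^2$, and (6) finishes the proof. ∎

**Proposition 6.** *For every $h\in\mathcal H$,*
$$\text{(T)}\iff I(Gh)<\infty\iff\Lambda(h)>0 .$$
*If these conditions hold, then $\Lambda(\varepsilon h)/\varepsilon\to\int h$ as $\varepsilon\downarrow0$.*

*Proof.* **Step 1: if $I(Gh)<\infty$, then $\Lambda(\varepsilon h)/\varepsilon\to\int h$, and hence $\Lambda(h)>0$.**

Let $u^\varepsilon\le\varepsilon Gh$ be the function $u$ associated with $\varepsilon h$. For finite $t$ and $\varepsilon\le1$, we have $\Phi(\varepsilon t)/\varepsilon\le\Phi(t)$ and $\Phi(\varepsilon t)/\varepsilon\to0$. By (6) and dominated convergence,
$$J(u^\varepsilon)/\varepsilon\le I(\varepsilon Gh)/\varepsilon\to0 .$$
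By (4), $PGh<\infty$ a.e., so $Tu^\varepsilon\le\varepsilon PGh\to0$ a.e. The claim follows from (7).

**Step 2: if $\Lambda(h)>0$, then $I(Gh')<\infty$ for every $h'\in\mathcal H$.**

Suppose $h$ vanishes outside $\{|x|\le R\}$. By (7), we can choose $\delta>0$ such that
$$a:=e^{-\delta R}\int\nu\;>\;b:=\int k .$$
Let $w$ be the probability density proportional to $e^{-\delta|x|}$. Then $\nu*w\ge aw$.

Put $G_n=\sum_{j<n}P^j$ and $v_n=G_nw$. By (7),
$$G_n\nu-G_nk=u-P^nu\le u .$$
Convolving with $w$ gives $av_n\le u*w+k*v_n$. Equivalently,
$$v_n\le\Big(1-\frac ba\Big)\,w*\frac{u}{a-b}+\frac ba\cdot\frac kb*v_n ,$$
where the last term is absent if $b=0$. By convexity of $I$ and (4),
$$I(v_n)\le\Big(1-\frac ba\Big)I\Big(\frac u{a-b}\Big)+\frac ba\,I(v_n).$$
Since $I(v_n)\le\int v_n=n$ is finite, it follows that $I(v_n)\le I(u/(a-b))$. This bound is finite by Lemma 5 and (3), and it does not depend on $n$. Monotone convergence gives $I(Gw)<\infty$. Every $h'\in\mathcal H$ is at most a multiple of $w$, so Step 2 follows from (3).

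Applying the two steps to $h$ and to $1_{B_0}$ proves the proposition. ∎

## 3. Proof of Theorem 1

**The limit.** Let $\varphi\ge0$ be continuous, nonzero and compactly supported, and put $h=1-e^{-\varphi}$. By (7),
$$\mathbb Ee^{-\xi_n\varphi}=\exp\Big(-\frac c{n+1}\int u_n\Big)\longrightarrow e^{-c\Lambda(h)} .\tag{8}$$
The processes $\xi_n$ are stationary with intensity $c$, and hence tight. So they converge to a stationary process $\xi_\infty$ with Laplace functional $e^{-c\Lambda(h)}$. If (T) fails, then $\xi_\infty=0$ by Proposition 6.

Suppose (T) holds. For $\varphi\le1$, we have $\varepsilon(1-\varepsilon)\varphi\le1-e^{-\varepsilon\varphi}\le\varepsilon\varphi$. Proposition 6 and monotonicity of $\Lambda$ give
$$\Lambda(1-e^{-\varepsilon\varphi})/\varepsilon\to\int\varphi .\tag{9}$$
Hence $\mathbb E\xi_\infty\varphi=c\int\varphi$. The nonnegative variables $\xi_n\varphi$ converge in law together with their means, so they are uniformly integrable.

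**The Palm tree.** We use the direct construction of [K22, Proposition 1]. A *pointed cluster* is a cluster with one distinguished child, with law given by $F\mapsto\mathbb E\sum_{i\le N}F(\chi,i)$.

The tree $\mathcal P$ has a distinguished vertex $o=o_0$ at the origin, with ancestors $o_1,o_2,\dots$. The families of $o_1,o_2,\dots$ are independent pointed clusters, and $o_{l-1}$ is the distinguished child of $o_l$. Independent branching random walks grow from $o$ and from all undistinguished children of the ancestors. The measure $\eta$ counts the positions of all vertices.

Let $\mathcal P_{\mathbf i}$ be the same tree with $\mathbf i$ distinguished and translated to the origin. For measurable $F\ge0$,
$$\mathbb E\sum_{\mathbf i\text{ is }l\text{ generations below }o}F(\mathcal P_{\mathbf i})=\mathbb EF(\mathcal P).\tag{10}$$
For $l=1$, this holds because summing over the children of $o$ turns its family into a pointed cluster. The general case follows by induction. This is the standard rerooting property of such trees; compare [Al, BHK].

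Let $\eta_{l,m}$ be the part of $\eta$ consisting of $o_l$ and its descendants in the next $l+m$ generations. Then $\eta_{l,m}\uparrow\eta$ as $l,m\to\infty$. By (10),
$$\mathbb E\sum_{|\mathbf i|=l}F(\theta_{-X_{\mathbf i}}Z_n)=\mathbb EF(\eta_{l,n-l}),\qquad 0\le l\le n .$$
Put $q(t)=(1-e^{-t})/t$, with $q(0)=1$ and $q(\infty)=0$. Then
$$\int u_n=\mathbb E\sum_{|\mathbf i|\le n}\int\varphi(x+X_{\mathbf i})\,q\big((\theta_xZ_n)\varphi\big)\,dx=\sum_{l=0}^n\int\varphi(y)\,\mathbb Eq\big((\theta_y\eta_{l,n-l})\varphi\big)\,dy .$$
The summands are bounded and converge as $\min(l,n-l)\to\infty$. Therefore
$$\Lambda(1-e^{-\varphi})=\int\varphi(y)\,\mathbb Eq\big((\theta_y\eta)\varphi\big)\,dy .\tag{11}$$

If (T) fails, the left side is zero. So $(\theta_y\eta)\varphi=\infty$ a.s. for a.e. $y$ with $\varphi(y)>0$. Taking $\varphi$ supported near $0$ completes part 2.

If (T) holds, replace $\varphi$ by $\varepsilon\varphi$ in (11), divide by $\varepsilon$, and use (9). This gives
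$$\int\varphi(y)\,\mathbb P\big((\theta_y\eta)\varphi<\infty\big)\,dy=\int\varphi .$$
Taking $\varphi=1$ on arbitrarily large balls shows that $\eta$ is a.s. locally finite. ∎

## 4. Proof of Theorem 2

Put $\Psi=1-\hat\rho$ and $g=G1_{B_0}$, so that $g(x)=U(B_{-x})$. We use the standard recurrence dichotomy: $g$ is bounded if the walk is transient, and $g=\infty$ on $B_0$ otherwise.

For $0\le w\in L^1\cap L^2$,
$$\|Gw\|_2^2=(2\pi)^{-d}\int|\hat w|^2\,|\Psi|^{-2},\tag{12}$$
where both sides may be infinite and $0\cdot\infty=0$. To see this, apply Plancherel's theorem to $\sum_ns^nP^nw$ and let $s\uparrow1$. On the left, use monotone convergence. On the right, use Fatou's lemma if the integral in (12) is infinite. Otherwise use dominated convergence, with $|\Psi|\le2|1-s\hat\rho|$.

For $\varepsilon>0$, fix a bounded integrable $w_\varepsilon\ge1_{B_0}$ whose Fourier transform is supported in $\{|z|<\varepsilon\}$. A multiple of a dilated Fejér kernel will do.

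**(a)** Apply (12) to $1_{B_0}$ and to $w_\varepsilon$. This shows that (F) is equivalent to $g\in L^2$. Also,
$$\|g\|_2^2=\int|B_0\cap B_z|\,(U*U^-)(dz).$$
The same statements hold for balls of any radius. Hence (F) is equivalent to local finiteness of $U*U^-$.

Suppose (T) holds. Since $g=1_{B_0}+Pg$, (3) and (4) give $\int\Phi(g)<\infty$. So the walk is transient and $g$ is bounded. Then $g\in L^2$ by (3). Conversely, (3) and (4) give $I(g)\le\mathbb EN^2\,\|g\|_2^2$.

**(b)** Let $h\in\mathcal H$ and $v=Gh=h+Pv$. Jensen's inequality conditionally on $N$ gives $\int\mathbb E\Phi(NPv)\le I(v)$. With (3) and (4), this yields
$$I(v)\le\int\mathbb E\Phi(Nv)\le2\int h+2I(v).\tag{13}$$
We have $\psi(s)=\mathbb E\Delta(s,\dots,s)\ge\mathbb P(N\ge2)s^2$, where $\Delta$ has $N$ arguments. So (5) gives
$$\psi(s)\asymp\mathbb E\Phi(Ns),\qquad 0\le s\le1 .\tag{14}$$
Condition (T) implies transience, and transience makes $v$ bounded. By (3), (13), (14) and Proposition 6,
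$$\text{(T)}\iff(S_n)\text{ is transient and }\int\psi(1\wedge Gh)<\infty .\tag{15}$$
Now take $h=1_{B_0}$.

**(c) and (d).** In case (c), let $\bar y$ be the mean of $\rho$. Near $0$, we have $\operatorname{Re}\Psi(z)\asymp|z|^2$ and $\operatorname{Im}\Psi(z)=-z\cdot\bar y+O(|z|^2)$. So $|\Psi(z)|\asymp|z\cdot\bar y|+|z|^2$. In both cases, for small fixed $\varepsilon$,
$$\big|\{|z|<\varepsilon:\ |\Psi(z)|\le r\}\big|\asymp r^\beta,\qquad 0<r\le1 .\tag{16}$$
Thus (F) holds exactly when $\beta>2$. By (a), we may assume $\beta>2$. Put $p=\beta/(\beta-1)$.

*Sufficiency.* Fix an integer $m\ge\beta$. For $s\ge1$, let $\tau$ be a sum of $m$ independent geometric variables on $\{0,1,\dots\}$, each of mean $s$. Then $\mathbb E\hat\rho^{\,\tau}=(1+s\Psi)^{-m}$. Split $Gw_\varepsilon=v_1+v_2$, where
$$v_1=\mathbb E\sum_{j<\tau}P^jw_\varepsilon,\qquad v_2=G(\mathbb EP^\tau w_\varepsilon).$$
Clearly $\int v_1\le Cs$. Since $\operatorname{Re}\Psi\ge0$, we have $|1+s\Psi|\ge\max(1,s|\Psi|)$. Apply (12), and split the domain into the sets $\{2^j<s|\Psi|\le2^{j+1}\}$. The upper bound in (16) holds for all $r>0$, so
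$$\|v_2\|_2^2\le C\sum_{j\in\mathbb Z}(2^j/s)^{\beta-2}\min(1,2^{-2mj})\le Cs^{2-\beta}.$$
For $t\ge1$, choose $s=t^{1/(\beta-1)}$. By (3),
$$\int\Phi(tg)\le C\big(ts+t^2s^{2-\beta}\big)=2Ct^p .$$
Now (4) gives $I(g)\le2C\,\mathbb EN^p$.

*Necessity.* We use the following consequence of Jensen's inequality. If $F\ge0$, $|A|\le C_1V$ and $\int_AF\ge c_1V>0$, then
$$\int\Phi(F)\ge C_1V\,\Phi(c_1/C_1).\tag{17}$$

In case (c), Chebyshev's inequality gives a constant $K$ such that $\mathbb P(|S_j-j\bar y|\le K\sqrt n)\ge\frac12$ for all real $n\ge1$ and $j\le n$. Let $A_n$ be the $(K+2)\sqrt n$-neighbourhood of the segment $[0,n\bar y]$. Then $|A_n|\le Cn^\beta$. For $|y|\le\sqrt n$,
$$\int_{A_n}U(B_{x-y})\,dx=\sum_j\mathbb E|A_n\cap B_{y+S_j}|\ge\tfrac12|B_0|\,n .\tag{18}$$

Fix a realisation of $\chi$ with $N\ge1$, and put $n=N^{1/(\beta-1)}$. Then $Nn=n^\beta=N^p$. If at least half of the $X_i$ satisfy $|X_i|\le\sqrt n$, then (17) and (18) bound $\int\Phi((\chi*U)(B_x))\,dx$ below by a constant times $N^p$. Otherwise $\sum_i|X_i|^2\ge N^p/2$. In either case,
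$$N^p\le C\int\Phi\big((\chi*U)(B_x)\big)dx+2\sum_i|X_i|^2 .$$
Taking expectations shows that (T) implies $\mathbb EN^p<\infty$.

In case (d), we have $|1-\hat\rho(n^{-1/\alpha}z)^j|\le C|z|^\alpha$ for $j\le n$ and small $z$. So the family $\{n^{-1/\alpha}S_j:\ n\ge1,\ j\le n\}$ is tight. Therefore (18) holds with $y=0$ for a ball $A_n$ of volume $Cn^\beta$. Taking $n=t^{1/(\beta-1)}$ in (17) gives $\int\Phi(tg)\ge c_2t^p$ for $t\ge1$, with $c_2>0$. Conclude by (13). ∎

## 5. Proof of Theorem 3

First, distinct vertices of the branching random walk a.s. have distinct positions. For siblings, this is simplicity of $\chi$. For other pairs with $|\mathbf i|\ge|\mathbf j|$, the positions of $\mathbf j$ and of the parent of $\mathbf i$ are independent of the cluster that produces $\mathbf i$. The claim then follows because $\rho$ is diffuse. By (10), the same holds in $\mathcal P$.

**Necessity.** Let $\xi$ be a closed population of intensity $c$. Let $Z_n^y$ count $y\in\xi$ and its descendants up to generation $n$. By (i), $\sum_{y\in\xi}Z_n^y=(n+1)\xi$. By (ii), each $Z^y_n$ is simple, so $Z_n^y\le\xi$. Since $q$ is decreasing,
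$$(n+1)(1-e^{-\xi\varphi})=\sum_{y\in\xi}(Z_n^y\varphi)\,q(\xi\varphi)\le\sum_{y\in\xi}\big(1-e^{-Z_n^y\varphi}\big).$$
By (ii) and Campbell's formula, the right side has mean $c\int u_n$. Hence
$$\mathbb E(1-e^{-\xi\varphi})\le c\Lambda(1-e^{-\varphi}).$$
The left side is positive, so (T) holds by Proposition 6.

**Existence.** Assume (T). We build a Poisson process of infinite trees using Mecke's inversion method [Me]. A related lattice object is Zhu's branching interlacement [Z2].

Encode $\mathcal P$ as the marked point measure $\tilde\eta$ in which each point carries the displacements of its children. By Theorem 1, its set of points is locally finite. For $F\ge0$,
$$\mathbb E\sum_{z\in\eta}F(\tilde\eta,z)=\mathbb E\sum_{z\in\eta}F(\theta_{-z}\tilde\eta,-z).\tag{19}$$
To prove this, classify $z$ by its most recent common ancestor $o_l$ with $o$, and apply (10). The left side becomes
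$$\mathbb E\sum_{(\mathbf i,\mathbf j)}F(\theta_{-X_{\mathbf i}}\tilde\eta,\,X_{\mathbf j}-X_{\mathbf i}),$$
summed over ordered pairs whose most recent common ancestor is $o$. The right side becomes the same sum with $\mathbf i$ and $\mathbf j$ exchanged.

For a nonempty configuration $\omega$, let $\sigma(\omega)$ be its point nearest to $0$, with ties broken lexicographically. Define a measure $M$ by
$$\int F\,dM=\int\mathbb E\big[F(\theta_x\tilde\eta);\ \sigma(\theta_x\tilde\eta)=x\big]\,dx .$$
For $H\ge0$, substitute $y=x+z$ and then use (19):
$$\begin{aligned}\int\sum_{y\in\omega}H(\omega,y)\,M(d\omega)&=\int\mathbb E\sum_{z\in\eta}H(\theta_{y-z}\tilde\eta,y)\,1\{\sigma(\theta_{y-z}\tilde\eta)=y-z\}\,dy\\&=\int\mathbb E\sum_{z\in\eta}H(\theta_y\tilde\eta,y)\,1\{\sigma(\theta_y\tilde\eta)=y+z\}\,dy\\&=\int\mathbb EH(\theta_y\tilde\eta,y)\,dy .\end{aligned}\tag{20}$$
Formula (20) determines a measure on nonempty configurations uniquely, and every translate of $M$ also satisfies it. So $M$ is translation invariant. It is $\sigma$-finite because $M(\omega\text{ meets }A)\le|A|$.

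Take a Poisson process of trees with intensity $cM$, and let $\xi$ be the superposition of their points. By (20), $\xi$ has intensity $c$. As this intensity measure is diffuse, different trees a.s. share no point, so $\xi$ is simple. By (20) and (11),
$$\int(1-e^{-\omega\varphi})\,M(d\omega)=\Lambda(1-e^{-\varphi}).$$
Hence $\xi\overset d=\xi_\infty$. Every vertex has exactly one parent, which gives (i). Property (ii) follows from (20).

For $x\notin\xi$, take $\chi^x$ from an independent cluster field. A fixed finite set a.s. avoids $\xi$, so the resulting family is a cluster field. ∎

## 6. Proof of Theorem 4

Here $\mathbb E[\chi\mid N]=N\rho$, the walk is transient, and $\psi(s)=\mathbb E\Phi(\kappa s)$. By Theorem 2(b) and (3), condition (2) is equivalent to (T). Also $\mathbb EN^2=1+\mathbb E\kappa^2$, so the assertion about (F) follows from Theorem 2(a).

**Every solution is a mixture.** Let $\zeta$ be a solution with $\mathbb E\zeta\le C\,dt$. Put $\mathcal G=\bigcap_a\mathcal F_a$, and let $m=\mathbb E[\zeta\mid\mathcal G]$ be the conditional mean measure. For integrable $v\ge0$, the form of the compensator gives
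$$\mathbb E\Big[\sum_{s\in\zeta}\kappa_sv(s)\,\Big|\,\mathcal G\Big]=mv=\mathbb E\Big[\int v\lambda\,\Big|\,\mathcal G\Big]=m(Pv).$$
Iterating, for $r\in\mathbb R$,
$$\mathbb E\big|mv-m(v(\cdot+r))\big|\le C\,\|v\|_1\,\|f^{*n}-f^{*n}(\cdot+r)\|_1 .$$
The right side tends to $0$. Indeed, $f*f$ dominates a positive multiple of a uniform density on an interval. So $f^{*n}$ is a mixture of convolutions with a binomial number $j$ of uniform factors. The convolution of $j$ such factors is unimodal with maximum $O(j^{-1/2})$, so a shift by $r$ changes it by $O(|r|j^{-1/2})$ in $L^1$.

Thus $m$ is a.s. translation invariant. So $m=\bar c\,dt$ for an integrable, $\mathcal G$-measurable $\bar c\ge0$.

Given $\mathcal F_a$, the process on $(a,\infty)$ is a Poisson cluster process. Its centres have intensity $\lambda_a(t)=\sum_{s\le a}\kappa_sf(t-s)$, and its clusters are complete branching random walks. This is the Hawkes–Oakes representation [HO]: the two marked processes have the same compensator, which determines their law [Ja].

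Let $\varphi$, $h$ and $u$ be as in Section 3, and let $a$ lie to the left of the support of $\varphi$. Then
$$\mathbb E[e^{-\zeta\varphi}\mid\mathcal F_a]=e^{-W_a},\qquad W_a=\int_a^\infty\lambda_a(t)u(t)\,dt .$$
As $a\to-\infty$ through the integers, reverse martingale convergence gives
$$W_a\to W:=-\log\mathbb E[e^{-\zeta\varphi}\mid\mathcal G]\quad\text{a.s.}$$
The convergence also holds in $L^1$, since $0\le W_a\le\mathbb E[\zeta\varphi\mid\mathcal F_a]$ by Jensen's inequality.

The function $u$ is bounded and vanishes to the right of the support of $\varphi$. Fubini's theorem and (7) therefore give
$$\mathbb E[W_a\mid\mathcal G]=\bar c\int_a^\infty\rho\big((t-a,\infty)\big)u(t)\,dt=\bar c\int_a^\infty(u-Pu)\longrightarrow\bar c\,\Lambda(h).$$
So $W=\bar c\,\Lambda(h)$. By (8), the conditional law of $\zeta$ given $\mathcal G$ is $\Pi_{\bar c}$. In particular, $\zeta=0$ if (T) fails.

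**Existence.** Assume (T). We use the subcritical approximation of [BM]. For $\gamma\in(0,1)$, let $\tilde\zeta_\gamma$ be the stationary marked Hawkes process with rate $c(1-\gamma)+\gamma\lambda(t)$, given by the cluster construction. Its mean measure is $c\,dt\,\pi(d\kappa)$.

Its unmarked Laplace exponent is $c(1-\gamma)\int u^{(\gamma)}$. Here $u^{(\gamma)}$ is defined like $u$, but each child is retained independently with probability $\gamma$. The function $u^{(\gamma)}$ is integrable, increases to $u$ as $\gamma\uparrow1$, and satisfies $u^{(\gamma)}=h+(1-h)T(\gamma u^{(\gamma)})$. Integrating,
$$(1-\gamma)\int u^{(\gamma)}=\int h\big(1-T(\gamma u^{(\gamma)})\big)-J(\gamma u^{(\gamma)})\longrightarrow\Lambda(h).$$
So the unmarked processes converge in law to $\Pi_c$.

The marked processes are tight on $\mathbb R\times[0,\infty)$. Let $\tilde\zeta$ be a subsequential limit. By Fatou's lemma, its mean measure is at most $c\,dt\,\pi(d\kappa)$. Continuous compactly supported functions are dense in $L^1(dt\otimes\pi)$. Hence, along the subsequence, $\tilde\zeta_\gamma v\to\tilde\zeta v$ in law, jointly for finitely many $v\in L^1(dt\otimes\pi)$.

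The unmarked limit therefore has law $\Pi_c$. It is simple by Theorem 3 and has intensity $c$ by Theorem 1. So the mean measure of $\tilde\zeta$ equals $c\,dt\,\pi(d\kappa)$. It follows that $\tilde\zeta_\gamma v$ is uniformly integrable along the subsequence, for every integrable $v\ge0$.

Fix $a<b$, a Borel set $A$, and an integrable $v\ge0$ that vanishes at times after $a$. The function $v_{a,b}(s,\kappa)=\kappa\int_a^bf(t-s)\,dt$ is integrable, and
$$\mathbb E\Big[e^{-\tilde\zeta_\gamma v}\Big(\tilde\zeta_\gamma((a,b]\times A)-\pi(A)\big\{c(1-\gamma)(b-a)+\gamma\,\tilde\zeta_\gamma v_{a,b}\big\}\Big)\Big]=0 .$$
Uniform integrability lets us pass to the limit. By the monotone class theorem, $\tilde\zeta$ has compensator $\lambda(t)\,dt\,\pi(d\kappa)$. The limiting identity is linear in the law, so mixtures with finite mean rate are also solutions.

**Ergodicity.** Apply the first part to a solution with law $\Pi_c$. Then $\mathbb E\bar c=c$ and $\mathbb Ee^{-\bar c\Lambda(h)}=e^{-c\Lambda(h)}$, with $\Lambda(h)>0$. Strict convexity forces $\bar c=c$. Thus $\zeta$ is independent of $\mathcal G$, so its left tail is trivial and $\Pi_c$ is ergodic. A nondegenerate mixture of the $\Pi_c$ is not ergodic. ∎

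## 7. Two further consequences

### 7.1 The range of tree-indexed random walk

Let $\mu\ne\delta_1$ be a critical offspring law. Let $\rho$ be a step law whose support generates the group $\mathbb Z^d$. Take $N\sim\mu$, with i.i.d. displacements of law $\rho$ independent of $N$.

Let $R_n$ be the number of sites visited by the first $n$ vertices of the infinite tree-indexed walk of Le Gall and Lin. They prove [LL, §2.4] that a.s.
$$\frac{R_n}n\to c_{\mu,\rho}=a\,\mathbb E\prod_{j\ge1}b(-S_j),\qquad b(x)=\sum_{l\ge0}\mu([l+1,\infty))\,(1-Pu(x))^l .$$
Here $u(x)$ is the probability that the branching random walk started at $x$ visits $0$, and $a=1-Tu(0)$.

**Corollary 7.** *We have $c_{\mu,\rho}>0$ if and only if $(S_n)$ is transient and*
$$\sum_{x\in\mathbb Z^d}\psi\big(1\wedge U(\{x\})\big)<\infty .$$
*If $\rho$ is centred with finite second moment, this holds if and only if $d\ge5$ and $\sum_l l^{d/(d-2)}\mu(l)<\infty$.*

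*Proof.* We have $b(x)<1$ wherever $Pu(x)>0$. A recurrent walk visits such a site infinitely often, so then $c_{\mu,\rho}=0$.

Suppose the walk is transient, and take $h=1_{[0,1)^d}$. The functions of Section 2 are then constant on lattice cubes, and we view them as functions on $\mathbb Z^d$. We have $Tu=bPu$, $\nu=a1_{\{0\}}$ and $k=(1-b)Pu$. Hence $u=a1_{\{0\}}+bPu$.

Iterate this identity. The remainder after $n$ steps is at most $P^nG1_{\{0\}}$, which tends to $0$. So
$$u=a\sum_{n\ge0}(bP)^n1_{\{0\}},$$
a killed-walk representation of the kind used by Zhu [Z1]. Reversing paths gives
$$\sum_xk(x)=a\sum_{n\ge0}\mathbb E\Big[\big(1-b(-S_{n+1})\big)\prod_{j=1}^nb(-S_j)\Big]=a-c_{\mu,\rho}.$$
By (7), $c_{\mu,\rho}=\Lambda(h)$. Now apply Proposition 6, (15) and Theorem 2(c). ∎

This settles two questions left open in [Au], for all centred steps of finite variance.

*The critical dimension.* Let $\psi(s)=s^\alpha L(1/s)$, with $L$ slowly varying, $1<\alpha<2$ and $d=2\alpha/(\alpha-1)$. Then $d/(d-2)=\alpha$. Since $\int_0^\infty\Phi(Ns)s^{-1-\alpha}ds$ is a constant times $N^\alpha$, (14) gives
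$$c_{\mu,\rho}>0\iff\mathbb EN^\alpha<\infty\iff\int_1^\infty L(t)\,\frac{dt}t<\infty .$$
So the sufficient condition $\sum_nL(n^{2/(\alpha-1)})/n<\infty$ of [Au] is also necessary.

*The Cauchy case.* If $\mu(l)$ is regularly varying of index $-2$, then $N$ has no finite moment of order greater than 1. So $c_{\mu,\rho}=0$ in every dimension, as expected in [Au].

### 7.2 Stability of cluster fields

Start from a stationary Poisson process of intensity $c$, and repeatedly replace each point by an independent shifted copy of $\chi$. The cluster is *stable* if the resulting processes have a nonzero weak limit.

**Corollary 8.** *The cluster $\chi$ is stable if and only if*
$$\sum_{n\ge0}\mathbb E\int\Phi\big((\chi*\rho^{*n})(B_x)\big)\,dx<\infty .$$

*Proof.* With $h=1-e^{-\varphi}$, the $n$-th process has Laplace exponent $c\int T^nh$. This is nonincreasing in $n$, because $T\le P$.

Consider the cluster $\chi'=\sum_i\delta_{(X_i,1)}$ on $\mathbb R^{d+1}$, and mark its associated objects with a prime. For $h\in\mathcal H$, put $h'=h\otimes1_{[0,1)}$. Then $u_n'(x,t)=T^jh(x)$ if $t+j\in[0,1)$ for some $j\in\{0,\dots,n\}$, and $u'_n(x,t)=0$ otherwise. Likewise, $G'h'(x,t)=P^jh(x)$ when $t+j\in[0,1)$ and $j\ge0$. Hence
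$$\Lambda'(h')=\lim_n\int T^nh,\qquad I'(G'h')=\sum_{n\ge0}I(P^nh).$$
For $h=1_{B_0}$, the last sum is the series in the statement. Apply Proposition 6 to $\chi'$. ∎

The tests for stability and for persistence thus differ only in whether the sum over generations stands outside or inside $\Phi$.

## References

- [Al] D. Aldous, Asymptotic fringe distributions for general families of random trees, *Ann. Appl. Probab.* 1 (1991).
- [Au] A. Aurillard, Recurrence and capacity of stable branching random walks, arXiv:2608.30668 (2026).
- [BHK] F. Baccelli, M.-O. Haji-Mirsadeghi, A. Khezeli, Eternal family trees and dynamics on unimodular random graphs, *Contemp. Math.* 719 (2018).
- [BC] I. Benjamini, N. Curien, Recurrence of the $\mathbb Z^d$-valued infinite snake via unimodularity, *Electron. Commun. Probab.* 17 (2012).
- [BM] P. Brémaud, L. Massoulié, Hawkes branching point processes without ancestors, *J. Appl. Probab.* 38 (2001).
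- [GW] L. G. Gorostiza, A. Wakolbinger, Persistence criteria for a class of critical branching particle systems in continuous time, *Ann. Probab.* 19 (1991).
- [HO] A. G. Hawkes, D. Oakes, A cluster process representation of a self-exciting process, *J. Appl. Probab.* 11 (1974).
- [Ja] J. Jacod, Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales, *Z. Wahrsch. Verw. Gebiete* 31 (1975).
- [Ka] O. Kallenberg, Stability of critical cluster fields, *Math. Nachr.* 77 (1977).
- [K17] M. Kirchner, A note on critical Hawkes processes, arXiv:1706.03975 (2017).
- [K22] M. Kirchner, Critical cluster cascades, *Adv. Appl. Probab.* 55 (2023); arXiv:2208.08383.
- [LL] J.-F. Le Gall, S. Lin, The range of tree-indexed random walk, *J. Inst. Math. Jussieu* 15 (2016); arXiv:1307.5221.
- [MKM] K. Matthes, J. Kerstan, J. Mecke, *Infinitely Divisible Point Processes*, Wiley, 1978.
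- [Me] J. Mecke, Stationäre zufällige Maße auf lokalkompakten Abelschen Gruppen, *Z. Wahrsch. Verw. Gebiete* 9 (1967).
- [Z1] Q. Zhu, On the critical branching random walk I: branching capacity and visiting probability, preprint (2016).
- [Z2] Q. Zhu, Branching interlacements and tree-indexed random walks in tori, preprint (2018).
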